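\documentclass[letterpaper,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Hawking Evaporation and Cosmic Censorship for Dilaton Black Holes:\\ A Sharp Bound on the Charge-to-Mass Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extremal limit of a charged dilaton black hole is a naked singularity, and neutral Hawking radiation pushes the hole towards it. It has been argued, from approximate emission rates, that pair production keeps the Garfinkle-Horowitz-Strominger black hole from getting there. I decide this question within the quasi-static evaporation equations, using the exact flux of a Dirac field of charge $q$ and dilaton-dependent mass $me^{\beta\varphi}$. If $\beta<1$, large black holes become singular in finite time for every $q/m$. If $\beta>1$, they are protected precisely when the weak gravity bound $q/m>\sqrt2$ holds. The string-frame coupling $\beta=1$, previously thought to guarantee censorship, is marginal. For it I find the extremal emission spectrum in closed form and prove that censorship has a sharp threshold in $q/m$, strictly above the weak gravity bound. The failure for slowly decreasing masses extends to every dilaton coupling.
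\end{abstract}

\maketitle

\section{Introduction: Can a Black Hole Evaporate into a Naked Singularity?}

A large charged black hole loses mass much more easily than charge, since it is too cold to emit massive particles thermally. Evaporation therefore drives it towards extremality. For the dilaton black hole of Gibbons and Maeda \cite{gm} and Garfinkle, Horowitz and Strominger (GHS) \cite{ghs}, this is dangerous. As $Q\to\sqrt2M$ the temperature stays finite, while the horizon shrinks to zero area and its curvature diverges.\footnote{I use $G=c=\hbar=4\pi\epsilon_0=1$ and take $Q\geqslant0$.} Unless the hole discharges in time, it ends as a naked singularity of macroscopic mass.

Ong and Yao \cite{oy} studied this problem with the model of Hiscock and Weems \cite{hw}; see also the review \cite{ong}. They took the discharge rate to be
\begin{equation}\label{ansatz}
\frac{\dd Q}{\dd t}\approx-\frac{q^4}{2\pi^3m^2}\frac{Q^3}{r_+^3}\exp\left(-\frac{r_+^2}{Q_0Q}+\mathcal C\frac{Q}{Q_0}\right),\qquad Q_0=\frac{q}{\pi m^2},
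\end{equation}
and argued that censorship selects $\mathcal C=2$, for which the exponent vanishes at extremality. This is the exponent that Shiraishi \cite{shiraishi} had obtained for a scalar of mass $me^{\varphi}$, and they concluded that the GHS black hole is safe. However, Shiraishi warned that his WKB calculation fails near extremality. The prefactor, which decides the outcome once the exponent is gone, was therefore not under control.

Other work has approached the question from several sides. Holzhey and Wilczek \cite{holzhey} analyzed the potential barriers around near-extremal dilaton black holes. Koga and Maeda \cite{km} computed scalar fluxes numerically and suggested that strongly coupled holes may become naked. Abedi and Arfaei \cite{aa} studied fermions of constant mass, also relying on numerics, and found both a decaying and an extremal regime. Yu and Wen \cite{yw} related the overcharging of GHS black holes to the weak gravity conjecture \cite{wgc}, whose dilatonic version \cite{hrr} Horowitz and Santos \cite{hs} connected to censorship in anti-de Sitter space. Recently Lai and Wen \cite{lw} argued that a tower of light states protects the GHS horizon, estimating the discharge from the flat-space Schwinger rate. To my knowledge, no criterion for censorship has been derived from the exact flux, uniformly up to extremality.

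I derive one here. For a charged fermion of mass $me^{\beta\varphi}$, large GHS black holes are protected if $q/m>\sqrt2\,z_c$, while an open set of them become naked if $q/m<\sqrt2\,z_c$, where
\begin{equation}\label{zc}
z_c=\begin{cases}\infty,&\beta<1,\\ z_*,&\beta=1,\\ 1,&\beta>1.\end{cases}
\end{equation}
The number $z_*>1$ is the unique root of an explicit equation. Thus censorship does constrain the dilaton coupling of matter, as proposed in \cite{oy,ong}, and no ansatz is needed to see this. But the coupling behind $\mathcal C=2$ is not enough to uphold censorship, even together with the weak gravity bound.

In Sec.~\ref{sec2} I set up the evaporation equations, bound the charged flux and compute its extremal limit. In Sec.~\ref{sec3} I state and prove the results on the fate of the black hole. In Sec.~\ref{sec4} I discuss their meaning, their limitations and some open questions.

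\section{What Does the Hole Emit and How Can We Control It?}\label{sec2}

Consider the Lagrangian $(R-2(\nabla\varphi)^2-e^{-2\alpha\varphi}F^2)/16\pi$ with $\alpha>0$. The GHS case is $\alpha=1$. Put
\[
\gamma=\frac{\alpha^2}{1+\alpha^2},\qquad \delta=1-\frac{r_-}{r_+},\qquad \xi=1-\frac{r_+}{r},\qquad \chi=1-\frac{r_-}{r}=\delta+(1-\delta)\xi ,
\]
so that $\max(\xi,\delta)\leqslant\chi\leqslant\xi+\delta$ outside the horizon. The black hole \cite{gm,ghs} has electric potential $Q/r$, dilaton $e^{\alpha\varphi}=\chi^\gamma$, and metric
\begin{equation}
-\xi\chi^{1-2\gamma}\dd t^2+\frac{\dd r^2}{\xi\chi^{1-2\gamma}}+r^2\chi^{2\gamma}\dd\Omega^2 ,
\end{equation}
with $2M=r_++(1-2\gamma)r_-$ and $Q^2=(1-\gamma)r_+r_-$. Its area is $4\pi r_+^2\delta^{2\gamma}$, and its temperature is $\tau/4\pi r_+$ with $\tau=\delta^{1-2\gamma}$. The mass above extremality is
\begin{equation}
\eps=M-\frac{Q}{\sqrt{1+\alpha^2}}=\frac{r_+}{2}\left(1-\sqrt{1-\delta}\right)\left(1-(1-2\gamma)\sqrt{1-\delta}\right).
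\end{equation}
It is comparable to $r_+\delta$. For $\alpha=1$ we have $2\eps\leqslant r_+\delta\leqslant4\eps$.

The charged matter is a Dirac field of charge $q>0$ and mass $me^{\beta\alpha\varphi}$, with $m>0$. For a quantum of energy $\omega$ and charge $\pm q$, define
\[
z=\frac{q}{m\sqrt{1+\alpha^2}},\quad \mu=mr_+,\quad \nu=z\mu,\quad \lambda=\pm qQ=\pm\nu\sqrt{1-\delta},\quad s=\omega r_+-\lambda,\quad s_0=\nu-|\lambda|\leqslant\nu\delta .
\]
The weak gravity bound is $z\geqslant1$. Partial waves are labeled by a nonzero integer $\kappa$ and have degeneracy $2|\kappa|$. Let $\T_\kappa(s)\in[0,1]$ be the greybody factor, set to zero for $\omega\leqslant m$, and write
\[
\langle F\rangle_\pm=\frac1\pi\sum_{\kappa\neq0}|\kappa|\int\frac{F\,\T_\kappa(s)}{e^{4\pi s/\tau}+1}\,\dd s
\]
for charge $\pm q$. The standard evaporation equations \cite{hawking,gibbons,page} then read
\begin{equation}\label{ode}
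r_+^2\frac{\dd\eps}{\dd t}=-L(\delta)+\langle s_0-s\rangle_+-\langle s_0+s\rangle_-,\qquad
r_+\frac{\dd Q}{\dd t}=-q\langle1\rangle_++q\langle1\rangle_- .
\end{equation}
Schwinger pair production is included: it is the contribution of $s<0$. The mass $M$ always decreases, and only particles with $s<s_0$ raise $\eps$.

The term $L(\delta)/r_+^2$ is the power radiated in neutral massless fields. I assume that $L$ is continuous and positive on $(0,1]$, and that
\begin{equation}\label{N}
L_0:=\lim_{\delta\to0}L\in(0,\infty)\ \ (\alpha=1),\qquad L\geqslant c\ \ (\alpha>1),\qquad L\geqslant c\delta^6\ \ (\alpha<1).
\end{equation}
This holds for the Stefan-Boltzmann law used in \cite{oy}. At the end of this section I verify it for the exact flux of massless neutrinos. Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on $\alpha,\beta,z$ and $L$, but not on the black hole or the mode.

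The greybody factor is the transmission probability of the radial Dirac equation, which can be written for $\psi=(U,V)$ as
\begin{equation}\label{dirac}
U'=iEU+(A+iB)V,\qquad V'=-iEV+(A-iB)U .
\end{equation}
The prime refers to the tortoise coordinate $y$ in units of $r_+$, and
\begin{equation}\label{coef}
\dd y=\frac{\chi^{2\gamma-1}\dd\xi}{\xi(1-\xi)^2},\qquad E=s+\lambda\xi,\qquad A=\kappa(1-\xi)\sqrt{\xi/\chi}\;\chi^{1-2\gamma},\qquad B=\mu\sqrt{\xi\chi}\;\chi^{(\beta-1)\gamma}.
\end{equation}
The outward flux $J=|U|^2-|V|^2$ is conserved. With $n=|U|^2+|V|^2$ and $w_1+iw_2=2U\bar V$, we have $n^2=w_1^2+w_2^2+J^2$ and
\begin{equation}\label{stokes}
n'=2Aw_1+2Bw_2,\qquad w_1'=2An-2Ew_2,\qquad w_2'=2Bn+2Ew_1 .
\end{equation}

Two consequences of (\ref{stokes}) do most of the work. The first concerns classically allowed regions. The quantity $I=En+Bw_1-Aw_2$ obeys $I'=E'n+B'w_1-A'w_2$. On an interval where $E-|A|-B\geqslant\theta>0$ we have $I\geqslant\theta n$, and hence
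\begin{equation}\label{adiabatic}
|\Delta\ln I|\leqslant\frac1\theta\int\left(|E'|+|A'|+|B'|\right)\dd y .
\end{equation}
At infinity, $I$ equals $\sqrt{E^2-B^2}$ times the sum of the incoming and outgoing fluxes, as one checks on plane waves. So the solution that is purely ingoing at the horizon, with $J=-1$, satisfies
\begin{equation}\label{Iinf}
I(\infty)=\sqrt{E^2-B^2}\,\Big|_\infty\left(\frac2\T-1\right).
\end{equation}
Both formulas hold in any radial variable, once $E,A,B$ are rescaled accordingly.

The second consequence concerns barriers. A barrier need not make $\T$ small at every energy, because of resonant tunneling. After integration over energy, however, one barrier suffices, whatever the potential does elsewhere. The argument is a variant of Agmon's decay estimates \cite{agmon}.

\medskip\noindent\textbf{Lemma 1.} \emph{Suppose that, on a window $[y_1,y_2]$ of length $\ell$ and for all $s$ in a set $\Sigma$, we have $|E|+|A|+B\leqslant K$. Suppose also that $B^2-E^2\geqslant g^2$ throughout, or that $A^2-E^2\geqslant g^2$ throughout, where $g\ell\geqslant1$. Then}
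\begin{equation}
\int_\Sigma\T_\kappa\,\dd s\leqslant\frac{128\pi K}{\sinh g\ell}.
\end{equation}

\noindent\emph{Proof.} Let $\psi_s$ be the mode that leaves the horizon with unit flux and has nothing incoming from infinity, so that $J=\T$. In the first case,
\[
w_2'\geqslant2\sqrt{B^2-E^2}\sqrt{n^2-w_1^2}\geqslant2g\sqrt{w_2^2+\T^2}.
\]
Thus $\operatorname{arsinh}(w_2/\T)$ increases by at least $2g\ell$ across the window, and $\T\sinh g\ell\leqslant n(y_1)+n(y_2)$. In the second case use $\operatorname{sgn}(\kappa)w_1$ instead of $w_2$.

It remains to bound $\int_\Sigma n(y_i)\,\dd s$. The modes are orthonormal, $\int\psi_s^\dagger\psi_{s'}\dd y=2\pi\delta(s-s')$, by the eigenfunction expansion of the self-adjoint radial Dirac operator \cite{weidmann}. They therefore satisfy Bessel's inequality $\int|\int u^\dagger\psi_s\,\dd y|^2\dd s\leqslant2\pi\|u\|^2$. Let $W$ be the part of the window of length $\ell_0=1/(4K)$ adjacent to $y_i$; it fits because $K\geqslant g$. On $W$, (\ref{dirac}) gives $|\psi_s(y)-\psi_s(y_i)|\leqslant(e^{1/4}-1)|\psi_s(y_i)|$, so $|\int_W\psi_s\,\dd y|^2\geqslant\ell_0^2n(y_i)/4$. Taking for $u$ the two basis spinors cut off to $W$, we get $\int_\Sigma n(y_i)\,\dd s\leqslant16\pi/\ell_0=64\pi K$. \done

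For example, the window $1/4\leqslant\xi\leqslant1/2$ shows, for every $\alpha$ and $\beta$, that
\begin{equation}\label{crude}
\int_j^{j+1}\T_\kappa\,\dd s\leqslant Ce^{-c|\kappa|}\qquad\text{if}\quad|\kappa|\geqslant C(1+|j|+\mu+\nu).
\end{equation}
Hence the mode sums in (\ref{ode}) converge locally uniformly and are continuous in $(M,Q)$. Solutions therefore exist, and the results below apply to every solution. For the GHS black hole we need finer bounds.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\alpha=1$ and $j\in\mathbb Z$, and put $\Lambda=1+|j|+(\mu+\nu)\delta$ and $D=\mu\delta$.}

\emph{(i) If $\beta\geqslant1$, or if $\mu=\nu=0$, then $\int_j^{j+1}\T_\kappa\,\dd s\leqslant Ce^{-c|\kappa|}$ for $|\kappa|\geqslant10\Lambda$. In particular $\sum_\kappa|\kappa|\int_j^{j+1}\T_\kappa\,\dd s\leqslant C\Lambda^2$. These constants are absolute.}

\emph{(ii) If $\beta=1$ and $\mu\geqslant4$, then, locally uniformly in $z$,}
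\[
\sum_\kappa|\kappa|\int_j^{j+1}\frac{\T_\kappa\,\dd s}{e^{4\pi s}+1}\leqslant Ce^{-c(|j|+\sqrt D)}.
\]

\noindent\emph{Proof.} Note that $\dd y\geqslant\dd\xi/\xi$. For (i), apply Lemma 1 on $\delta/4\leqslant\xi\leqslant\delta/2$. There $|\kappa|/5\leqslant|A|\leqslant|\kappa|$ and $|E|,B\leqslant\Lambda$, so we may take $g=|\kappa|/6$ and $K=2|\kappa|$.

For (ii), part (i) lets us assume that $|j|+\sqrt D$ is large and that $|\kappa|<10\Lambda$. Powers of $\Lambda$ can be absorbed into the exponential. If $j>\sqrt D/4$, the Fermi factor gives the bound. If $|j|\leqslant\sqrt D/4$, use the window $1/\mu\leqslant\xi\leqslant2/\mu$. On it $\sqrt D\leqslant B\leqslant2+D$ and $|E|\leqslant|j|+1+2z\leqslant\sqrt D/2$, so $g=\sqrt D/2$ will do.

If $j<-\sqrt D/4$, write the range of $s$ as $[-\sigma-1,-\sigma]$. It contains energies $\omega>m$ only if $\lambda>\mu+\sigma$. Use the window
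\begin{equation}\label{window}
\left(1-\frac1{4z}\right)\frac\sigma\lambda\leqslant\xi\leqslant\frac\sigma\lambda ,
\end{equation}
whose length is at least $1/(4z)$. On it $|E|\leqslant1+\sigma/(4z)\leqslant\sigma/(2z)$, while $3\sigma/(4z)\leqslant\mu\xi\leqslant B\leqslant\sigma+D$. So we may take $g=\sigma/(2z)$. In both windows $K\leqslant C\Lambda$. \done

We can now compute the spectrum of a large, nearly extremal GHS black hole. Waves see a long throat, which is opaque for $|s|<|\kappa|$. Such gaps are familiar from \cite{holzhey} and from near-extremal fivebranes \cite{ms}. Above the gap the two ends of the throat act as the mirrors of a Fabry-P\'erot cavity, so $\T_\kappa$ oscillates ever faster in $s$ and only its local average converges. For $|s|>|\kappa|$ and $0<v\leqslant1$, define
\begin{equation}\label{Tbar}
\overline\T_\kappa(s;v)=\frac{2\sinh2\pi p}{(1+\tanh2\pi s)\cosh2\pi p-e^{-2\pi s/v}},\qquad p=\operatorname{sgn}(s)\sqrt{s^2-\kappa^2},
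\end{equation}
and put $\overline\T_\kappa=0$ for $|s|\leqslant|\kappa|$.

\medskip\noindent\textbf{Proposition.} \emph{Let $\alpha=1$ and $\lambda>0$. Consider any limit in which $\nu\to\infty$, $\nu\delta\to0$ and $1/z\to b\in[0,1)$. Let $f(s)$ be bounded with compact support.}

\emph{(i) If $\beta=1$, then $\int f\,\T_\kappa\,\dd s\to\int f\,\overline\T_\kappa(s;v)\,\dd s$ with $v=\sqrt{1-b^2}$. The same holds on $s>0$, with $v=1$, for a neutral massless field as $\delta\to0$.}

\emph{(ii) If $\beta>1$ and $f\geqslant0$, then $\liminf\int f\,\T_\kappa\,\dd s\geqslant c_b\int f\,\overline\T_\kappa(s;1)\,\dd s$, where $c_b>0$ depends only on $b$.}

\medskip\noindent\emph{Proof.} For $s$ in a compact subset of $(-|\kappa|,|\kappa|)$, take a small $\theta>0$ and the window $\delta/\theta\leqslant\xi\leqslant\theta/(1+\nu)$. On it $A^2\geqslant\kappa^2(1-\theta)^2/(1+\theta)$ and $|E|\leqslant|s|+\theta$, and $K$ is bounded. Its length diverges, so these $s$ drop out by Lemma 1. Since $\T_\kappa\leqslant1$, it remains to treat compact subsets of $|s|>|\kappa|$. All errors below are uniform on such a set.

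Use the variable $X=\omega(r-r_+)$, and let $d=\omega(r_+-r_-)=(s+\lambda)\delta\to0$. The coefficients of (\ref{dirac}) become
\begin{equation}\label{coefX}
E=1+\frac sX,\qquad A=\frac{\kappa}{\sqrt{X(X+d)}},\qquad B=\frac m\omega\sqrt{1+\frac dX}\;\chi^{(\beta-1)/2},
\end{equation}
and $m/\omega\to b$. I first solve two model problems.

\emph{The inner end.} Drop $B$ and the $1$ in $E$, and set $Y=X/d$. The solution that is ingoing at the horizon is
\[
V=Y^{-is}F,\qquad U=\frac{\sqrt{Y(Y+1)}}{\kappa}\,Y^{-is}\frac{\dd F}{\dd Y},\qquad F={}_2F_1\!\left(-is+ip,-is-ip;\tfrac12-2is;-Y\right).
\]
For large $Y$, the connection formula gives $V\simeq C_+Y^{ip}+C_-Y^{-ip}$ with
\[
C_\pm=\frac{\Gamma(\frac12-2is)\,\Gamma(\pm2ip)}{\Gamma(-is\pm ip)\,\Gamma(\frac12-is\pm ip)},\qquad |C_\pm|^2\propto(s\mp p)\sinh2\pi(s\mp p).
\]
The wave $V=Y^{\pm ip}$ has $U=i(s\pm p)V/\kappa$ and flux $\pm2p/(s\mp p)$. The reflection probability of the inner end is therefore
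\begin{equation}\label{Rin}
\R_{\rm in}=\frac{\sinh2\pi(s-p)}{\sinh2\pi(s+p)}.
\end{equation}

\emph{The outer end.} Take $(E,A,B)=(1+s/X,\kappa/X,b)$. This is the supercritical Dirac-Coulomb problem of flat space \cite{case}. It has the form $\psi'=(P_0+P_1/X)\psi$, with $\det P_0=v^2$, $\operatorname{tr}P_0P_1=-2s$ and $\det P_1=p^2$. A constant flux-preserving change of basis thus gives
\[
P_0=\begin{pmatrix}iv&0\\0&-iv\end{pmatrix},\qquad P_1=\begin{pmatrix}i\eta&k\\\bar k&-i\eta\end{pmatrix},\qquad\eta=\frac sv,\qquad|k|^2=\eta^2-p^2 .
\]
With $a=i(\eta-p)$, the solution that is ingoing at $X=0$ is
\[
(U,V)=X^{-ip}e^{-ivX}\left(\frac{a}{\bar k}\,{}_1F_1(a+1;1-2ip;2ivX),\ {}_1F_1(a;1-2ip;2ivX)\right).
\]
By the large-argument expansion of ${}_1F_1$ \cite{dlmf}, $|U|^2$ and $|V|^2$ tend, up to a common factor, to $e^{-\pi(\eta+p)}\sinh\pi(\eta-p)$ and $e^{-\pi(\eta-p)}\sinh\pi(\eta+p)$. Hence
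\begin{equation}\label{Rout}
\R_{\rm out}=e^{-2\pi p}\,\frac{\sinh\pi(\eta-p)}{\sinh\pi(\eta+p)}.
\end{equation}

\emph{Matching.} Join the models by identifying their waves $X^{\pm ip}$. The map $(U,V)\mapsto(\bar V,\bar U)$ preserves (\ref{dirac}) and exchanges ingoing with outgoing waves, so it supplies the second outer solution. Adding the two incoming amplitudes at infinity gives the transmission probability
\begin{equation}\label{FP}
\T_{\rm mod}=\frac{(1-\R_{\rm in})(1-\R_{\rm out})}{\left|1-\sqrt{\R_{\rm in}\R_{\rm out}}\,e^{i\Theta}\right|^2},\qquad\Theta=-2p\ln d+\Theta_0(s),
\end{equation}
with $\Theta_0$ continuous and independent of $d$.

To control the error, note that $p$ is real and nonzero. The inner model therefore has a bounded fundamental matrix on $0<Y<\infty$, and the outer model has one on $0<X\leqslant X_1$, for any fixed $X_1$. Both have constant determinant. By variation of constants and Gronwall's inequality, a change of the coefficients that is $o(1)$ in $L^1$ changes the solutions by $o(1)$. On $(0,\sqrt d\,]$, the $L^1$ distance between (\ref{coefX}) and the inner model is $O(\sqrt d)$. On $[\sqrt d,X_1]$, for $\beta=1$, the distance to the outer model is $O(\sqrt d+|m/\omega-b|)$. At $X=\sqrt d$ both models have reached their asymptotic forms up to $o(1)$. So the exact and model solutions agree at $X_1$ up to $o(1)$.

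Beyond $X_1$, (\ref{adiabatic}) shows that $\ln I$ changes by $O(1/X_1)$ in either system. Using (\ref{Iinf}) and then letting $X_1\to\infty$, we obtain $\T_\kappa=\T_{\rm mod}+o(1)$.

Now expand (\ref{FP}) as a Fourier series in $\Theta$. We have $\ln d=\ln(\nu\delta)+o(1)$ in the charged case, and $\ln d=\ln\delta+\ln s$ in the neutral case. Since $\dd p/\dd s\neq0$, the Riemann-Lebesgue lemma removes every nonconstant term. The constant term is
\[
\left(\frac1{1-\R_{\rm in}}+\frac1{1-\R_{\rm out}}-1\right)^{-1}.
\]
This equals (\ref{Tbar}), because (\ref{Rin}) and (\ref{Rout}) give
\[
\frac1{1-\R_{\rm in}}=\frac12+\frac{\tanh2\pi s\,\cosh2\pi p}{2\sinh2\pi p},\qquad
\frac1{1-\R_{\rm out}}=\frac12+\frac{\cosh2\pi p-e^{-2\pi\eta}}{2\sinh2\pi p}.
\]

For $\beta>1$, the factor $\chi=(X+d)/(X+\omega r_+)$ tends to zero on $X\leqslant X_1$. The same matching then holds up to $X_1$, with the massless outer model $v=1$. Beyond a sufficiently large $X_1$ we have $E-|A|-B\geqslant(1-b)/2$, and the total variation of the coefficients is at most $2$. By (\ref{adiabatic}), $I$ grows there by at most a factor $e^{4/(1-b)}$. Then (\ref{Iinf}) gives $\T_\kappa\geqslant c_b\T_{\rm mod}-o(1)$, and averaging proves (ii). \done

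The rate at which charged emission pushes the hole away from extremality is thus governed by
\begin{equation}\label{h}
h(z)=-\frac2\pi\sum_{\kappa=1}^\infty\kappa\int_{|s|>\kappa}\frac{s\,\overline\T_\kappa\big(s;\sqrt{1-z^{-2}}\big)}{e^{4\pi s}+1}\,\dd s=h_+(z)-h_-(z),\qquad z>1,
\end{equation}
where $h_+>0$ comes from $s<0$ and $h_->0$ from $s>0$. From $\overline\T_\kappa\leqslant1$ we get
\[
h_-\leqslant\frac2\pi\sum_{\kappa\geqslant1}\kappa e^{-4\pi\kappa}\left(\frac\kappa{4\pi}+\frac1{16\pi^2}\right)<2\times10^{-7}.
\]
For $s=-\sigma\leqslant-1$, the first term in the denominator of (\ref{Tbar}) is at most $e^{-2\pi\sigma}$. So $\overline\T_\kappa/(e^{4\pi s}+1)$ equals $2e^{-2\pi\sigma/v}\sinh2\pi|p|$ times a factor between $(1+e^{-4\pi})^{-1}$ and $(1-e^{-4\pi})^{-1}$. The substitution $\sigma=\kappa\cosh u$ turns the resulting integral into a Bessel function:
\begin{equation}\label{bessel}
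h_+(z)=(1+\rho)\,\frac4\pi\,z\sqrt{z^2-1}\sum_{\kappa=1}^\infty\kappa^3K_2\!\left(\frac{2\pi\kappa}{\sqrt{z^2-1}}\right),\qquad|\rho|<4\times10^{-6}.
\end{equation}
Hence $h$ is negative near $z=1$, and tends to infinity with $z$.

Moreover, $h$ is strictly increasing. Let $G(s)$ be the denominator in (\ref{Tbar}). The $v$-derivative of $\overline\T_\kappa/(e^{4\pi s}+1)$ is a positive even function of $s$ times
\[
\frac{e^{-2\pi s/v}}{(e^{4\pi s}+1)\,G(s)^2}.
\]
Since $|G(-\sigma)|<e^{2\pi\sigma/v}$ and $G(\sigma)>1$, its value at $-\sigma$ exceeds its value at $\sigma$ by more than a factor $e^{4\pi\sigma}$. So $h_+$ grows faster than $h_-$. It follows that the equation
\begin{equation}\label{zstar}
h(z_*)=L_0
\end{equation}
has exactly one root, and that $z_*>1$. This is the number in (\ref{zc}).

Finally, let us verify (\ref{N}) for a neutral massless Dirac field, for which $L=2\langle s\rangle_+$ with $\mu=\nu=0$. For $\alpha=1$, the Proposition and Lemma 2(i) give $L_0=2h_-|_{v=1}$. For $\alpha\neq1$, keep only $\kappa=1$ and $2\tau\leqslant s\leqslant3\tau$, and note that $A$ in (\ref{coef}) is a product of three monotone factors. If $\alpha>1$, then $A\leqslant\tau$ with total variation at most $3\tau$. So (\ref{adiabatic}) and (\ref{Iinf}) give $\T_1\geqslant e^{-3}$, and $L\geqslant c\tau^2\geqslant c$. If $\alpha<1$, the same bounds on $A$ hold where $1-\xi\leqslant\tau$. Before that point, $n$ grows by at most
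\[
\exp\left(2\int A\,\dd y\right)\leqslant\exp\int_0^{1/\tau}\frac{2\,\dd x}{\sqrt{x(x+\delta)}}\leqslant\frac{C}{\tau^2\delta^2},
\]
where $x=r/r_+-1$. Hence $\T_1\geqslant c\tau^2\delta^2$ and $L\geqslant c\tau^4\delta^2\geqslant c\delta^6$.

\section{Successes and Failures of the Cosmic Censor}\label{sec3}

I begin with masses that decrease more slowly than the gauge coupling $e^{\alpha\varphi}$. For $0<\beta<1$, the Schwinger exponent evaluated at the horizon still vanishes at extremality, so one might expect the hole to be protected. It is not, because the particles cannot get out.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (\ref{N}). Let $\alpha>0$ and $\beta<1$, and let $q/m$ be arbitrary. There is a constant $C_1$ such that every black hole with $qQ\geqslant C_1$, whatever its mass, evolves under (\ref{ode}) in finite time to the singular extremal state if $\alpha\geqslant1$, and to a state of horizon area at most $CQ^2e^{-cmQ}$ if $\alpha<1$. It retains at least three quarters of its charge.}

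\medskip\noindent\emph{Proof.} By (\ref{coef}), $B\geqslant\mu\xi^{1-\theta}$ with $\theta=\min\{(1-\beta)\gamma,1/2\}>0$. Fix $\xi_1\leqslant1/4$ so small that $B\geqslant4\nu\xi$ for $\xi\leqslant2\xi_1$, and put $s_1=\nu\xi_1$. For $|s|\leqslant s_1$ we have $|E|\leqslant B/2$ on the window $\xi_1\leqslant\xi\leqslant2\xi_1$. For $s<-s_1$ we use the windows (\ref{window}), which need only $B\geqslant\mu\xi$. On all these windows $\xi$ and $\chi$ are bounded below, so $\ell\geqslant c$, $g\geqslant c\mu$ and $K\leqslant C(\mu+|\kappa|)$.

By Lemma 1 and (\ref{crude}), the modes with $s\leqslant s_1$ therefore contribute at most $Ce^{-c\mu}$ to $\langle1\rangle_\pm$, for large $\mu$ and uniformly in $\delta$. By (\ref{crude}) and the Fermi factor, so do the modes with $s>s_1$, as long as $\tau$ is bounded.

The temperature factor $\tau$ is unbounded only for $\alpha>1$. In that case fix $\delta_1\leqslant\xi_1/2$, and call the hole \emph{hot} if $\delta<\delta_1$. A hot hole has $s_0\leqslant s_1/2$. Each quantum with $s>s_1$ then lowers $\eps$ by at least $s_1/(2r_+)=q/C_2$, where $C_2=2\sqrt{1+\alpha^2}/\xi_1$ is independent of $\delta_1$.

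Since $s_0-s\leqslant\nu$, in all cases the positive contributions to $r_+^2\,\dd\eps/\dd t$ add up to at most $Ce^{-c\mu}$. For $\alpha\geqslant1$ and large $\mu$, we conclude that
\begin{equation}\label{fall}
r_+^2\frac{\dd\eps}{\dd t}\leqslant-\frac L2,\qquad\left|\frac{\dd Q}{\dd\eps}\right|\leqslant Ce^{-c\mu}+C_2\mathbf 1_{\rm hot}.
\end{equation}
Let $Q_i$ be the initial charge, and integrate the second bound as long as $|Q-Q_i|\leqslant Q_i/4$. The hole can be hot only when $\eps\leqslant C\delta_1Q_i$, so the last term contributes less than $Q_i/10$ if $\delta_1$ is small. Since $\mu\geqslant mM\geqslant m\eps+cmQ_i$, the other term contributes at most $Cm^{-1}e^{-cmQ_i}$, which is less than $Q_i/10$ if $C_1$ is large. So $Q$ never leaves the assumed range, and $\mu$ stays large. As $r_+\leqslant CM$ is bounded, $\eps$ reaches zero in finite time.

For $\alpha<1$ we have $L\geqslant c\delta^6$. So (\ref{fall}) holds as long as $\delta\geqslant e^{-c'\mu}$, for a sufficiently small $c'>0$. During this stage the charge is controlled as before, and $\eps$ decreases at a rate bounded away from zero. The stage must therefore end in finite time, and then the area obeys the stated bound. \done

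For the GHS black hole we can give the full classification.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (\ref{N}). Let $\alpha=1$, and define $z_c$ by (\ref{zc}) and (\ref{zstar}).}

\emph{(a) Let $z_0>z_c$. There are constants $c_1,C_1$, the same for all $z\geqslant z_0$, such that $\dd\eps/\dd t>0$ whenever $qM\geqslant C_1$ and $q\eps\leqslant c_1$. Hence every solution satisfies $\eps(t)\geqslant\min\{\eps(0),c_1/q\}$ for as long as $qM\geqslant C_1$.}

\emph{(b) Let $z<z_c$, or let $z=1$. There are constants $c_1,C_1$ such that every black hole with $qM\geqslant C_1$ and $q\eps\leqslant c_1$ becomes extremal in finite time, with at least half of its initial mass.}

\emph{(c) Let $\beta=1$. There is a $z_1>1$ such that, for $z<z_1$, every black hole with sufficiently large $qQ$ becomes extremal in finite time, however far from extremality it starts. It retains at least a fixed fraction of its charge.}

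\medskip\noindent\emph{Proof.} (a) Here $\beta\geqslant1$. If the claim failed, there would be a sequence with $z\geqslant z_0$, $\nu\to\infty$, $\nu\delta\to0$ and $\dd\eps/\dd t\leqslant0$. We may assume that $1/z\to b$. Along the sequence $s_0\to0$ and $L\to L_0$. Antiparticles have $s>|\lambda|\to\infty$, so their contribution vanishes by Lemma 2(i) and the Fermi factor. For the same reason, the contribution of particles with $s>0$ is bounded, with uniformly small tails in $s$ and $\kappa$. Particles with $s<0$ contribute positively, so we may truncate their sum and apply the Proposition. For $\beta=1$ this gives
\[
\liminf r_+^2\frac{\dd\eps}{\dd t}\geqslant h(1/b)-L_0\geqslant h(z_0)-L_0>0,
\]
with $h(\infty)=\infty$. For $\beta>1$, the lower limit of the contribution from $s<0$ is at least $c_bh_+(\infty)=\infty$. Either way we have a contradiction.

(b) For $\beta<1$ this follows from Theorem 1, so let $\beta\geqslant1$. I claim that
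\begin{equation}\label{strip}
r_+^2\frac{\dd\eps}{\dd t}\leqslant-c,\qquad\langle1\rangle_\pm\leqslant C
\end{equation}
in some strip $qM\geqslant C_1/2$, $q\eps\leqslant c_1$. If $z\leqslant1$, every particle has $s-s_0>\mu-\nu\geqslant0$. The first inequality then follows from (\ref{ode}), and the second from Lemma 2(i) and the Fermi factor. If $\beta=1$ and $1<z<z_*$, Lemma 2 gives the second inequality and makes all tails uniformly small. By the Proposition,
\[
r_+^2\frac{\dd\eps}{\dd t}\to h(z)-L_0<0\qquad\text{as}\quad\nu\to\infty,\ \nu\delta\to0,
\]
which gives the first.

By (\ref{strip}), $|\dd M/\dd\eps|\leqslant1+|\dd Q/\dd\eps|\leqslant CqM$ in the strip. So $\ln M$ changes by at most $Cc_1$, which is less than $\ln2$ after decreasing $c_1$. A hole that starts with $qM\geqslant C_1$ therefore stays in the strip, and reaches $\eps=0$ within a time $CM^2\eps(0)$.

(c) Let $H=\langle\max(s_0-s,0)\rangle_+$. It vanishes for $z\leqslant1$. I first show that $H\to0$, \emph{uniformly in $\delta$}, as $z\downarrow1$ and $\mu\to\infty$. Take $z\leqslant2$, so that $s_0\leqslant2D$. By Lemma 2, at the cost of an arbitrarily small error we may restrict to $D,|s|,|\kappa|\leqslant S$ for some large $S$. With a further small error we may restrict to $s_0-s\geqslant\theta$ for some $\theta>0$.

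Put $\xi=Z/\mu$, and consider the window $Z_1\leqslant Z\leqslant2Z_1$. In our limit, uniformly on this window,
\[
s_0=\frac D2+o(1),\qquad E=s+Z+o(1),\qquad B=\sqrt{Z(Z+D)}+o(1).
\]
Since $\sqrt{Z(Z+D)}=Z+D/2+O(1/Z)$, for large $Z_1$ we eventually have $0<E\leqslant B-\theta/2$. Lemma 1 bounds the remaining part of $H$ by $C_SZ_1e^{-c\sqrt{\theta Z_1}}$, which is arbitrarily small.

There is therefore a $z_1>1$ such that $r_+^2\,\dd\eps/\dd t\leqslant-\frac12\inf L$ for $z<z_1$, large $\mu$ and all $\delta$. Now $D\geqslant2m\eps$ and $r_+=2\eps+\sqrt2Q\leqslant2(Q+1/m)(1+m\eps)$. So Lemma 2(ii) gives
\[
\left|\frac{\dd}{\dd\eps}\ln\left(Q+\frac1m\right)\right|\leqslant Cq(1+m\eps)e^{-c\sqrt{m\eps}} .
\]
The integral of the right side over $\eps>0$ is a constant. Thus $Q+1/m$ changes by at most a fixed factor. If $qQ$ is initially large enough, $\mu$ stays large, and $\eps$ reaches zero in finite time. \done

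\section{Lessons and Prospects}\label{sec4}

How much stronger than the weak gravity bound $q/m\geqslant\sqrt2$ is the new condition? Insert into (\ref{bessel}) the expansion
\[
K_2(x)=\sqrt{\frac{\pi}{2x}}\,e^{-x}\left(1+\frac{15}{8x}+\frac{105\,\vartheta}{128x^2}\right),\qquad0\leqslant\vartheta\leqslant1
\]
\cite[\S10.40(ii)]{dlmf}. This gives $h(\sqrt5/2)<2\times10^{-6}$ and $h(\sqrt2)>2\times10^{-3}$. For every neutral sector with $L_0$ between these two values, the threshold for $\beta=1$ therefore satisfies
\begin{equation}
\sqrt{5/2}<(q/m)_*<2 .
\end{equation}
The Stefan-Boltzmann law, with radiation constant $\pi^2/15$ and limiting cross section $\pi r_+^2$, has $L_0=1/(3840\pi)$ and lies in this range.

The electron is far above the threshold. For it, Theorem 2(a) confirms the conclusion of \cite{oy}, and extends its range from $M\gg q/m^2$ down to $M$ of order $1/q$. A particle that saturates the weak gravity bound, or only slightly exceeds it, leads to the opposite conclusion.

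The ansatz (\ref{ansatz}) misses the threshold because, for $\mathcal C=2$, its extremal discharge rate is independent of $M$. Lemma 2(ii) shows that the true rate is at most of order $1/M$. The reason is that pairs are made only near the shrinking horizon, where there is little volume. A heuristic estimate shows this and also checks (\ref{bessel}). At $r=r_++x$, take the flat-space pair creation rate $(q\mathcal E)^2e^{-\pi m^2\chi/q\mathcal E}/4\pi^3$, with $q\mathcal E=\nu/r_+^2$ and $\chi=x/r_+$. Multiply by the volume $4\pi r_+x\,\dd x$ and by the gain $q\mathcal Ex$ in $\eps$ per pair. The integral is $2z^6/(\pi^5r_+^2)$, which matches (\ref{bessel}) at large $z$ because $\int_0^\infty x^3K_2(x)\,\dd x=8$. This scales with $r_+$ exactly as the neutral luminosity does, so only $q/m$ can decide which wins.

The three cases in (\ref{zc}) also have a simple reading. The charge-to-mass ratio measured at dilaton value $\varphi$ is proportional to $ze^{(1-\beta)\alpha\varphi}$, and the horizon of a nearly extremal hole probes $\varphi\to-\infty$. Theorem 1 says that censorship fails if the weak gravity bound is lost in that limit, however comfortably it holds far from the hole.

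These are theorems about the quasi-static equations (\ref{ode}), not about the full semiclassical Einstein equations. The equations cannot be trusted at Planckian or stringy curvature, nor when the recoil from a single quantum matters \cite{aa}. The physical content of a violation is that a hole with a macroscopic horizon is driven into that regime while its mass remains macroscopic. This is the same sense of violation as in \cite{oy,ong}. For $\beta>1$, the charge accumulated outside the horizon could also require a treatment of backreaction. I have verified (\ref{N}) for neutrinos, but not for the coupled graviton, photon and dilaton perturbations. Theorems 1 and 2(c) use only lower bounds on $L$, so adding these fields cannot affect them. The sharp threshold requires in addition that their luminosity have a finite extremal limit.

Several questions remain. What happens exactly at $z=z_*$? Can one take $z_1=z_*$, so that below the threshold \emph{every} sufficiently charged hole becomes naked? What are the thresholds for $\beta\geqslant1$ when $\alpha\neq1$, or when the hole rotates? And do the towers of charged states in string theory lie on the protected side?

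\end{document}
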